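\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{fact}{Fact}[section]
\newtheorem{definition}[fact]{Definition}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{corollary}[fact]{Corollary}
\newtheorem{proposition}[fact]{Proposition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\owF}{\mathsf{ow}\calf}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\CCU}{\mathsf{CCU}}
\newcommand{\owCC}{\mathsf{owCC}}
\newcommand{\owCCU}{\mathsf{owCCU}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}

\title{Communication with Contextual Uncertainty:\\ Interactive Protocols and Tight One-way Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

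\begin{document}
\maketitle

\begin{abstract}
In the model of Ghazi, Komargodski, Kothari and Sudan, Bob wants to compute $g(x,y)$ on inputs drawn from a known distribution, while Alice knows only a function $f$ that is close to $g$. They proved that if the functions have \emph{one-way} protocols with $k$ bits, then $O(k(1+I))$ bits suffice despite the uncertainty, where $I$ is the mutual information between $x$ and $y$. They asked whether a similar theorem holds for two-way protocols, and what the right exponent of $I$ is. We answer both questions.

We show that if the functions have arbitrary \emph{two-way} protocols with $k$ bits, then $O(k^2(k+I))$ bits suffice. The bound that follows from earlier work is exponential in $k$, even for product distributions.

For one-way protocols, we lower the error to the best possible value and prove a matching lower bound of $\Omega(kI)$ on the communication. The best previous lower bound was $\Omega(\sqrt{kI})$. For $k=1$, our lower bound holds against protocols with any number of rounds, so the exponent of $I$ is exactly $1$ in both settings.
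\end{abstract}

\section{Introduction}

A protocol is a piece of context. It lets two players get by with short messages because both know what each message means. If the players hold slightly different versions of the task, the protocols they derive from it may have nothing in common. Ghazi, Komargodski, Kothari and Sudan~\cite{GKKS} introduced a model of this situation and showed that one-way communication survives it. In this work we show that interactive communication survives it as well, and we determine the price of uncertainty in the one-way case.

\paragraph{Model.}
Alice holds $(f,x)$ and Bob holds $(g,y)$, where $f$ and $g$ are Boolean functions on $X\times Y$. An adversary picks $(f,g)$ from a known family $\calf$, and $(x,y)$ is then drawn from a known distribution $\mu$. The players share random coins, and Bob must output $g(x,y)$. We write $\CCU^\mu_e(\calf)$ for the communication needed to do so with error probability $e$, and $\owCCU^\mu_e(\calf)$ when only Alice may speak.

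The family $\calf^\mu_{k,\epsilon,\delta}$ consists of all pairs $(f,g)$ that disagree with probability at most $\delta$ under $\mu$, and such that each of $f$ and $g$ has an ordinary protocol with $k$ bits and error $\epsilon$. The subfamily $\owF^\mu_{k,\epsilon,\delta}$ requires these protocols to be one-way. We denote the mutual information of $(x,y)\sim\mu$ by $I(\mu)$, or simply by $I$.

\paragraph{Results.}
The main theorem of~\cite{GKKS} states that
\begin{equation}\label{eq:old}
\owCCU^\mu_{\epsilon+2\delta+\theta}(\owF^\mu_{k,\epsilon,\delta})
= O\left(\frac{k+\log(1/\theta)}{\theta^2}\cdot\Big(1+\frac{I(\mu)}{\theta^2}\Big)\right).
\end{equation}
Its authors left open whether an analogue holds for two-way protocols. One can make any $k$-bit protocol one-way at a cost of $O(2^k)$ bits and then apply~\eqref{eq:old}. To our knowledge nothing better was known, even when $I=0$. Our first result gives a polynomial bound for every distribution.

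\begin{theorem}\label{thm:two-way}
There is an absolute constant $C$ such that for all finite $X,Y$, every distribution $\mu$ on $X\times Y$, and all $k\ge1$, $\epsilon,\delta\ge0$ and $\theta\in(0,1]$,
\[
\CCU^\mu_{3\epsilon+\delta+\theta}(\calf^\mu_{k,\epsilon,\delta})\le \frac{C\,k^2\,(k+I(\mu))}{\theta^4}.
\]
\end{theorem}

In particular, under a product distribution and for constant $\theta$, uncertainty turns $k$ bits of interactive communication into at most $O(k^3)$ bits.

Our second result strengthens~\eqref{eq:old} in its own setting. It lowers the error, improves the dependence on $\theta$, and assumes nothing about the complexity of Bob's function.

\begin{theorem}\label{thm:one-way}
There is an absolute constant $C$ for which the following holds. Let $\mu$ be a distribution on a finite set $X\times Y$, and let $k\ge1$ and $\theta\in(0,1]$. Suppose that for every $(f,g)\in\calf$, the functions disagree with probability at most $\delta$ under $\mu$, and $f$ has a one-way protocol with $k$ bits and error $\epsilon$. Then
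\[
\owCCU^\mu_{\epsilon+\delta+\theta}(\calf)\le\frac{C\,k\,(1+I(\mu))}{\theta^2}.
\]
\end{theorem}

We now turn to lower bounds. It was shown in~\cite{GKKS} that $\Omega(\sqrt I)$ bits can be necessary when $k=1$, and the right exponent of $I$ was posed as an open question. Ghazi and Sudan~\cite{GS} later proved a one-way lower bound of $\Omega(\sqrt{kI})$. We show that the full product $k\cdot I$ is needed.

\begin{theorem}\label{thm:lb}
There is an absolute constant $\gamma>0$ such that for all $\delta,\eta\in(0,1/2)$ and $k,n\ge1$, there are a distribution $\mu$ with $I(\mu)\le n$ and a family $\calf\subseteq\owF^\mu_{k,0,\delta}$ with
\[
\owCCU^\mu_{\frac12-\eta}(\calf)\ \ge\ k\cdot\left(\frac{\gamma\,\eta^2\delta^4}{\log^5(1/\eta)}\cdot n-2\right).
\]
When $k=1$, the same lower bound holds for the two-way complexity $\CCU^\mu_{\frac12-\eta}(\calf)$.
\end{theorem}

Hence the linear dependence on $I$ is necessary in both upper bounds. (Our interest is in constant $\delta$ and $\eta$. When these are very small in terms of $n$, the lower bound of~\cite{GKKS} can be the larger one.) The error term $\epsilon+\delta$ in Theorem~\ref{thm:one-way} is also optimal.

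\begin{proposition}\label{prop:floor}
For all $\epsilon,\delta\ge0$ with $\epsilon+\delta\le1/2$ and every integer $n\ge1$, there are a product distribution $\mu$ and a family $\calf\subseteq\owF^\mu_{1,\epsilon,\delta}$ such that $\CCU^\mu_{\epsilon+\delta-\theta}(\calf)\ge n/2-\log(1/\theta)$ for all $0<\theta\le\epsilon+\delta$.
\end{proposition}

Together, these statements settle the one-way problem at every constant error rate other than the threshold itself.

\begin{corollary}\label{cor:tight}
Fix $\epsilon\ge0$ and $\delta>0$ with $\epsilon+\delta<1/2$, and fix $e\in[0,1/2)$. For all $k\ge1$ and $n\ge0$,
\[
\sup_{\mu:\ I(\mu)\le n}\ \owCCU^\mu_e(\owF^\mu_{k,\epsilon,\delta})=
\begin{cases}
\infty&\text{if } e<\epsilon+\delta,\\
\Theta(k(1+n))&\text{if } e>\epsilon+\delta.
\end{cases}
\]
\end{corollary}

\paragraph{Contrast with prior work.}
The protocol of~\cite{GKKS} has Alice describe the row $f(x,\cdot)$ by its values on random columns. This idea goes back to work on one-way complexity and VC dimension~\cite{KNR,JZ}. We keep it in Theorem~\ref{thm:one-way}, but decode with a Bayesian mixture, a standard tool of universal prediction~\cite{MF}.

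For two-way protocols, \cite{GKKS} suggested seeking a canonical form of a protocol that varies gradually with the function. Our proof of Theorem~\ref{thm:two-way} needs no such form, and neither player tries to follow the other's protocol. It is closer in spirit to the argument of Aho, Ullman and Yannakakis~\cite{AUY} that turns rectangle covers into protocols, and to its relatives for product distributions~\cite{Smyth,HJR}. In those works, the covers are common knowledge. Our reduction to product distributions is an increment argument in the style of weak regularity~\cite{FK} and correlation rounding~\cite{BRS}. It uses a chain-rule inequality familiar from distributed independence testing (see~\cite{HLPS}).

The lower bounds of~\cite{GKKS,GS} use parities on the noisy hypercube, with noise rate about $1/\sqrt n$. As noted in~\cite{GS}, their construction cannot go beyond $\tilde O(\sqrt{kI})$. We keep the noisy hypercube, but use a constant noise rate and hide a noise-stable function under a one-time pad. The analysis draws on the work of Hadar, Liu, Polyanskiy and Shayevitz~\cite{HLPS} on estimating correlations, as explained in Section~\ref{sec:lb}.

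\paragraph{Organization.}
Section~\ref{sec:model} sets up the model. Theorems~\ref{thm:two-way} and~\ref{thm:one-way} are proved in Sections~\ref{sec:two-way} and~\ref{sec:one-way}, and the latter also contains the proof of Proposition~\ref{prop:floor}. Section~\ref{sec:lb} proves Theorem~\ref{thm:lb} and Corollary~\ref{cor:tight}. Section~\ref{sec:conc} lists what remains open.

\section{The Uncertain Communication Complexity Model}\label{sec:model}

\subsection{Communication Complexity}

All input sets are finite and all logarithms are in base $2$. For a distribution $\mu$ on $X\times Y$, we write $\mu_X,\mu_Y$ for its marginals, $\mu^\times=\mu_X\times\mu_Y$ for their product, and $\mu_{Y|x}$ for the law of $y$ given $x$. For $R\subseteq X\times Y$, we write $\mu_R$ for $\mu$ conditioned on $R$. Let $\delta_\mu(f,g)=\Pr_{(x,y)\sim\mu}[f(x,y)\ne g(x,y)]$.

We use the standard two-party model~\cite{KN}, with Bob producing the output. A deterministic protocol of cost $c$ has at most $2^c$ transcripts. The inputs that lead to a given transcript form a rectangle $C\times D$, with \emph{rows} $C$ and \emph{columns} $D$. If Bob also announces his output, we obtain a partition of $X\times Y$ into at most $2^{c+1}$ rectangles, on each of which the output is constant. We let $\CC^\mu_\epsilon(f)$ be the least cost of a deterministic protocol whose output $\tf$ satisfies $\delta_\mu(f,\tf)\le\epsilon$. Its one-way version is $\owCC^\mu_\epsilon(f)$.

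We write $\tv$ for total variation distance and $D(\cdot\|\cdot)$ for KL divergence, so that $I(\mu)=D(\mu\|\mu^\times)$. We use the following standard facts.

\begin{fact}\label{fact:info}
\begin{enumerate}
\item (Pinsker's inequality.) $\tv(\lambda,\lambda')\le\sqrt{D(\lambda\|\lambda')/2}$.
\item If $\pi$ is a product distribution, then $D(\lambda\|\pi)\ge I(\lambda)$.
\item If $V_1,\dots,V_k$ are independent, then $\sum_jI(M;V_j)\le I(M;V_1,\dots,V_k)\le H(M)$.
\item Independent inputs remain independent when conditioned on the transcript of a protocol.
\end{enumerate}
\end{fact}

\subsection{Uncertain Communication Complexity}

\begin{definition}[\cite{GKKS}]
Let $\calf$ be a family of pairs of Boolean functions on $X\times Y$. Consider public-coin protocols in which Alice is given $(f,x)$ and Bob is given $(g,y)$. Such a protocol has \emph{error $e$} if, for every $(f,g)\in\calf$, its output differs from $g(x,y)$ with probability at most $e$ over $(x,y)\sim\mu$ and the coins. We let $\CCU^\mu_e(\calf)$ be the least worst-case cost of a protocol with error $e$, and $\owCCU^\mu_e(\calf)$ the least such cost among one-way protocols.
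\end{definition}

The two families from the introduction are
\begin{align*}
\calf^\mu_{k,\epsilon,\delta}&=\{(f,g):\ \delta_\mu(f,g)\le\delta,\ \CC^\mu_\epsilon(f)\le k,\ \CC^\mu_\epsilon(g)\le k\},\\
\owF^\mu_{k,\epsilon,\delta}&=\{(f,g):\ \delta_\mu(f,g)\le\delta,\ \owCC^\mu_\epsilon(f)\le k,\ \owCC^\mu_\epsilon(g)\le k\}.
\end{align*}

\section{Two-way Communication with Contextual Uncertainty}\label{sec:two-way}

This section proves Theorem~\ref{thm:two-way}.

\subsection{Overview of Protocol}

Suppose first that $\mu$ is a product distribution. Alice's protocol for $f$ gives her a partition $\sP$ of $X\times Y$ into rectangles, and Bob's protocol for $g$ gives him a partition $\sQ$. We write $\sP(x,y)$ and $\sQ(x,y)$ for the cells containing $(x,y)$. Neither player can interpret the name of a cell of the other's partition, but both can interpret an \emph{input}. They will therefore exchange nothing but sample inputs.

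Alice maintains a private set $A\ni x$, and Bob maintains a private set $B\ni y$. In each round, Alice sends a random $x'\in A$ and Bob sends a random $y'\in B$. Alice then intersects $A$ with the rows of $\sP(x,y')$, and Bob intersects $B$ with the columns of $\sQ(x',y)$.

Progress is measured by an observer who knows both partitions and both sets. This observer has only $O(k)$ bits to learn about $\sP(x,y)$ and $\sQ(x,y)$, so in a typical round among the first $O(k)$ he learns almost nothing. We show that in such a round, $f(x,y')$ predicts $g(x,y)$ nearly as well as $f(x,y)$ does. Each sample costs $O(k^2)$ bits, which gives a total of $O(k^3)$.

For a general $\mu$, the players begin with a step that does not involve $f$ or $g$. As long as some short protocol distinguishes the current input distribution from the product of its marginals, they run that protocol. Every such run uses up some mutual information, so they soon reach a distribution that short protocols cannot tell from a product. They then proceed as if it were one.

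\subsection{Two Rectangle Partitions}

The following lemma is the heart of the analysis.

\begin{lemma}\label{lem:partitions}
Let $\nu=\nu_X\times\nu_Y$, and let $\sP,\sQ$ be partitions of $X\times Y$ into rectangles. Draw $(x,y)$ and $(x',y')$ independently from $\nu$, and put
\[
a=I\big(\sP(x,y');\sQ(x,y)\big),\qquad b=I\big(\sP(x,y);\sQ(x',y)\big).
\]
Then the laws of $(\sP(x,y'),\sQ(x,y))$ and $(\sP(x,y),\sQ(x,y))$ are within total variation distance $2\sqrt{a/2}+\sqrt{b/2}$.
\end{lemma}

\begin{proof}
Discard the cells of measure zero. For a cell $C\times D$ of $\sP$ and a cell $C'\times D'$ of $\sQ$, define
\[
\pi=\nu(C\times D)\,\nu(C'\times D'),\qquad
\alpha=\frac{\nu_X(C\cap C')}{\nu_X(C)\nu_X(C')},\qquad
\beta=\frac{\nu_Y(D\cap D')}{\nu_Y(D)\nu_Y(D')}.
\]
We view these as functions of the pair of cells. Since $x,y,x',y'$ are independent,
\[
(\sP(x,y'),\sQ(x,y))\sim\pi\alpha,\qquad
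(\sP(x,y),\sQ(x',y))\sim\pi\beta,\qquad
(\sP(x,y),\sQ(x,y))\sim\pi\alpha\beta.
\]
In each case $\pi$ is the product of the two marginals. Pinsker's inequality thus gives $\tv(\pi\alpha,\pi)\le\sqrt{a/2}$ and $\tv(\pi\beta,\pi)\le\sqrt{b/2}$.

Write $t_+=\max(t,0)$. For all $\alpha,\beta\ge0$ we have $\alpha\beta\ge\min(\alpha,1)\min(\beta,1)\ge1-(1-\alpha)_+-(1-\beta)_+$. Therefore
\[
\tv(\pi\alpha\beta,\pi)=\sum\pi\,(1-\alpha\beta)_+\le\sum\pi\,(1-\alpha)_++\sum\pi\,(1-\beta)_+=\tv(\pi\alpha,\pi)+\tv(\pi\beta,\pi).
\]
The lemma follows from $\tv(\pi\alpha,\pi\alpha\beta)\le\tv(\pi\alpha,\pi)+\tv(\pi,\pi\alpha\beta)$.
\end{proof}

\subsection{Product Distributions}

Suppose that Alice knows a function $\tf$ that is constant on the cells of $\sP$, and that Bob knows a function $\tg$ that is constant on the cells of $\sQ$. Both partitions have at most $L$ cells.

\paragraph{The protocol.}
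Protocol~1 below is specified by a product distribution $\nu$ and two positive integers $T$ and $\ell$. Its cost is at most $2T\ell+1$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Protocol 1.} The public coins supply a uniform $t^*\in[T]$. For each $t\in[T]$, they also supply an infinite list of independent samples from $\nu_X$ and another from $\nu_Y$. Initially $A_1=X$ and $B_1=Y$.
\begin{enumerate}
\item For $t=1,\dots,t^*$:
\begin{enumerate}
\item Let $x_t$ be the first entry of the $t$-th $X$-list that lies in $A_t$. Let $y_t$ be the first entry of the $t$-th $Y$-list that lies in $B_t$.
\item Alice sends the position of $x_t$, and Bob sends that of $y_t$, using $\ell$ bits each. If a position is at least $2^\ell$, its sender sends $0$ instead, and the protocol aborts.
\item Alice sets $A_{t+1}=A_t\cap\mathrm{rows}(\sP(x,y_t))$. Bob sets $B_{t+1}=B_t\cap\mathrm{columns}(\sQ(x_t,y))$.
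\end{enumerate}
\item Alice sends the bit $\tf(x,y_{t^*})$, and Bob outputs it.
\end{enumerate}
\end{minipage}}
\end{center}

\paragraph{Analysis.}
We say that the protocol \emph{fails} if it aborts or outputs a bit other than $\tg(x,y)$.

\begin{lemma}\label{lem:product}
On inputs $(x,y)\sim\nu$, Protocol~1 fails with probability at most
\[
\delta_\nu(\tf,\tg)+3\sqrt{\frac{\log L}{2T}}+\frac{2TL^T}{2^\ell}.
\]
\end{lemma}

\begin{proof}
Imagine running all $T$ rounds without ever aborting, and let
\[
Z_t=\big(x_s,\ y_s,\ \sP(x,y_s),\ \sQ(x_s,y)\big)_{s<t}.
\]
Note that $Z_t$ determines $A_t$ and $B_t$. We claim that, given $Z_t$, the pairs $(x,y)$ and $(x_t,y_t)$ are independent samples from the product distribution $\nu_{A_t\times B_t}$.

We argue by induction on $t$. The statement about $(x,y)$ is clear for $t=1$. Whenever it holds, the statement about $(x_t,y_t)$ follows, because the lists of round $t$ are fresh. Once $x_t$ and $y_t$ are fixed, revealing $\sP(x,y_t)$ conditions exactly on $x$ lying in the rows of that cell. Likewise, revealing $\sQ(x_t,y)$ conditions exactly on $y$ lying in the columns of that cell. So $(x,y)\sim\nu_{A_{t+1}\times B_{t+1}}$ given $Z_{t+1}$, which proves the claim.

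Now define
\[
a_t=I\big(\sP(x,y_t);\sQ(x,y)\mid Z_t\big),\qquad b_t=I\big(\sP(x,y);\sQ(x_t,y)\mid Z_t\big).
\]
Since $Z_{t+1}$ contains both $Z_t$ and $\sP(x,y_t)$, we have
\[
a_t\le H(\sQ(x,y)\mid Z_t)-H(\sQ(x,y)\mid Z_{t+1}).
\]
Hence $\sum_ta_t\le\log L$, and symmetrically $\sum_tb_t\le\log L$. Apply Lemma~\ref{lem:partitions} to $\nu_{A_t\times B_t}$ for each value of $Z_t$, and average using Jensen's inequality. As the cells determine the values of $\tf$ and $\tg$, we get
\[
\Pr[\tf(x,y_t)\ne\tg(x,y)]\le\delta_\nu(\tf,\tg)+2\sqrt{a_t/2}+\sqrt{b_t/2}.
\]
Averaging over $t=t^*$ gives the first two terms of the bound.

It remains to consider aborts. Given $Z_t$, the position of $x_t$ is geometric with mean $1/\nu_X(A_t)$. Given $Z_t$ and $y_t$, the set $A_{t+1}$ is the part containing $x$ in a fixed partition of $A_t$ into at most $L$ parts. Thus
\[
\Ex\big[1/\nu_X(A_{t+1})\mid Z_t,y_t\big]\le L/\nu_X(A_t).
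\]
It follows that the expected position of $x_t$ is at most $L^{t-1}$, and the same holds for $y_t$. Markov's inequality and a union bound over the $2T$ positions give the last term.
\end{proof}

\subsection{Removing Visible Correlations}

For distributions $\lambda,\lambda'$ on $X\times Y$, let $\Delta_c(\lambda,\lambda')$ be the largest total variation distance between the transcript distributions that they induce in a deterministic protocol of cost at most $c$.

\begin{lemma}\label{lem:regularity}
For every $\mu$ and all integers $c,N\ge1$, there is a deterministic protocol of cost at most $c(N-1)$ whose rectangle $R$, on input $(x,y)\sim\mu$, satisfies
\[
\Ex_R\big[\Delta_c\big(\mu_R,(\mu_R)^\times\big)\big]\le\sqrt{\frac{I(\mu)}{2N}}.
\]
\end{lemma}

\begin{proof}
Fix any $\lambda$, and run a protocol that attains $\Delta_c(\lambda,\lambda^\times)$. Let $M(\lambda)$ and $M(\lambda^\times)$ be its transcript distributions, and let $R'$ be its rectangle on an input from $\lambda$. The chain rule gives
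\[
I(\lambda)=D\big(M(\lambda)\,\|\,M(\lambda^\times)\big)+\Ex_{R'}\big[D\big(\lambda_{R'}\,\|\,(\lambda^\times)_{R'}\big)\big].
\]
Since $R'$ is a rectangle, $(\lambda^\times)_{R'}$ is a product distribution. So the first two parts of Fact~\ref{fact:info} imply that
\begin{equation}\label{eq:decrement}
I(\lambda)\ge2\,\Delta_c(\lambda,\lambda^\times)^2+\Ex_{R'}[I(\lambda_{R'})].
\end{equation}
Start from $R_0=X\times Y$, and obtain $R_{s+1}\subseteq R_s$ by running such a protocol for $\lambda=\mu_{R_s}$. Summing~\eqref{eq:decrement} yields
\[
\sum_{s=0}^{N-1}2\,\Ex\big[\Delta_c(\mu_{R_s},(\mu_{R_s})^\times)^2\big]\le I(\mu).
\]
Stop after $s$ steps, where $s$ indexes the smallest summand, and apply Jensen's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two-way}}

Using $f$ alone, Alice picks a protocol of cost at most $k$ whose output $\tf$ satisfies $\delta_\mu(f,\tf)\le\epsilon$. Bob picks $\tg$ from $g$ in the same way. Then $\delta_\mu(\tf,\tg)\le2\epsilon+\delta$, and the two protocols give partitions $\sP,\sQ$ with at most $L=2^{k+1}$ cells. Set
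\[
T=\Big\lceil\frac{72(k+1)}{\theta^2}\Big\rceil,\quad
\ell=\Big\lceil T(k+1)+\log\frac{8T}{\theta}\Big\rceil,\quad
c=(2T+1)(k+1),\quad
N=\Big\lfloor\frac{8I(\mu)}{\theta^2}\Big\rfloor+1.
\]
The players run the protocol of Lemma~\ref{lem:regularity} and reach a rectangle $R$ known to both. They then run Protocol~1 with $\nu=(\mu_R)^\times$. The total cost is at most
\[
c(N-1)+2T\ell+1=O\big(k^2I(\mu)/\theta^4\big)+O\big(k^3/\theta^4\big).
\]

To bound the error, fix $f$, $g$ and $R$, and write $\Delta_R=\Delta_c(\mu_R,\nu)$. The actual inputs follow $\mu_R$ rather than $\nu$, so we compare the two distributions on two events.

First, the event $\tf(x,y)\ne\tg(x,y)$ is determined by the transcript of a protocol of cost $2(k+1)\le c$. Hence $\delta_\nu(\tf,\tg)\le\delta_{\mu_R}(\tf,\tg)+\Delta_R$.

Second, fix the public coins of Protocol~1. We claim that its failure is also determined by the transcript of a protocol of cost at most $c$. This auxiliary protocol exists only in the analysis, so it may depend on both partitions and on the coins. In round $t$, Alice announces $\sP(x,y_t)$ and Bob announces $\sQ(x_t,y)$, using $k+1$ bits each. By induction, both players always know $A_t$ and $B_t$. They therefore know $x_t$, $y_t$ and whether an abort occurs, with no further communication. At the end they know $\tf(x,y_{t^*})$, and they compute $\tg(x,y)$ with $k+1$ more bits. This proves the claim. Averaging over the coins, the failure probabilities under $\mu_R$ and $\nu$ differ by at most $\Delta_R$.

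By our choice of $T$ and $\ell$, each of the last two terms in Lemma~\ref{lem:product} is at most $\theta/4$. Thus the failure probability under $\mu_R$ is at most $\delta_{\mu_R}(\tf,\tg)+\theta/2+2\Delta_R$. By our choice of $N$, we have $\Ex_R[\Delta_R]\le\theta/4$. So Bob fails to output $\tg(x,y)$ with probability at most $\delta_\mu(\tf,\tg)+\theta\le2\epsilon+\delta+\theta$. Since $\delta_\mu(g,\tg)\le\epsilon$, the theorem follows. \qed

\section{One-way Communication with Optimal Error}\label{sec:one-way}

This section proves Theorem~\ref{thm:one-way} and Proposition~\ref{prop:floor}.

\subsection{Overview of Protocol}

As in~\cite{GKKS}, Alice sends labelled samples from $\mu_{Y|x}$. In that protocol, Bob looks for the row of \emph{his} protocol that best fits the labels. We let him imitate \emph{Alice's} protocol instead. By the minimax theorem he may assume a prior on her function, and he then draws a label for his own input $y$ from a Bayesian mixture. His output agrees with $g(x,y)$ almost as often as Alice's true label would, so the distance $\delta$ is paid only once. To save on $\theta$, Alice sends fewer samples when her samples are expensive.

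\subsection{Prediction and Sampling}

\begin{lemma}\label{lem:predict}
Let $\lambda$ be a distribution on $X\times Y$. Let $(\sigma,F,g)$ be random, with a known joint law, where $\sigma\colon X\to[L]$, $F=(F_i\colon Y\to\zo)_{i\in[L]}$ and $g\colon X\times Y\to\zo$. Put $\tf(x,y)=F_{\sigma(x)}(y)$. Independently, draw $x\sim\lambda_X$ and then independent samples $y_1,\dots,y_t,y\sim\lambda_{Y|x}$. There is a randomized rule that, given $g$, $y$ and the pairs $(y_s,\tf(x,y_s))_{s\le t}$, predicts $g(x,y)$ with error probability at most
\[
\Pr[\tf(x,y)\ne g(x,y)]+\sqrt{\frac{\log L}{2(t+1)}}.
\]
\end{lemma}

\begin{proof}
Condition on $g$ throughout. Let $y_{t+1}$ be one more sample, and write $v_s=\tf(x,y_s)$. For fixed $x$, $y_{\le j}$ and $v_{\le j}$, define
\begin{align*}
p_x(v_{\le j}\mid y_{\le j})&=\Pr_{\sigma,F}\big[F_{\sigma(x)}(y_s)=v_s\text{ for all }s\le j\big],\\
q(v_{\le j}\mid y_{\le j})&=\frac1L\sum_{i=1}^L\Pr_F\big[F_i(y_s)=v_s\text{ for all }s\le j\big].
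\end{align*}
Clearly $p_x\le L\cdot q$. Define distributions $p_j$ and $q_j$ on $\zo$ by
\[
p_j(v_j)=\frac{p_x(v_{\le j}\mid y_{\le j})}{p_x(v_{<j}\mid y_{<j})},\qquad
q_j(v_j)=\frac{q(v_{\le j}\mid y_{\le j})}{q(v_{<j}\mid y_{<j})}.
\]
The denominators are positive with probability $1$. Since $(x,y_{\le j})$ is independent of $(\sigma,F)$, the distribution $p_j$ is the true law of $v_j$ given $(x,y_{\le j},v_{<j})$. The distribution $q_j$, in contrast, can be computed from $(y_{\le j},v_{<j})$ without knowing $x$. The ratios telescope, so
\[
\sum_{j=1}^{t+1}\Ex\big[D(p_j\|q_j)\big]=\Ex\left[\log\frac{p_x(v_{\le t+1}\mid y_{\le t+1})}{q(v_{\le t+1}\mid y_{\le t+1})}\right]\le\log L.
\]

The rule picks $j\in[t+1]$ uniformly, keeps the first $j-1$ pairs, puts $y$ in the role of $y_j$, and outputs a sample from $q_j$. The substitution does not change the joint law. Moreover, $g(x,y_j)$ is fixed once $(x,y_{\le j},v_{<j})$ is. So for each $j$ the error is at most $\Pr[v_j\ne g(x,y_j)]+\Ex[\tv(p_j,q_j)]$. Averaging over $j$ with Pinsker's and Jensen's inequalities, and then over $g$, completes the proof.
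\end{proof}

The samples are transmitted with the rejection sampling lemma of Harsha, Jain, McAllester and Radhakrishnan.

\begin{lemma}[\cite{HJMR}]\label{lem:hjmr}
There is a prefix-free code for the positive integers with the following property. For all distributions $P,Q$ on a finite set with $D=D(P\|Q)<\infty$, there is a randomized procedure that reads an infinite list of independent samples from $Q$ and selects a position whose entry has law exactly $P$. The expected length of the codeword of this position is at most $D+2\log(D+1)+O(1)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:one-way}}

There are finitely many pairs $(f,g)$, and finitely many deterministic one-way protocols of any given cost. By the minimax theorem, it suffices to fix a distribution on $\calf$ and give a protocol whose average error is at most $\epsilon+\delta+\theta$. For each $f$, fix a one-way protocol $\tf(x,y)=F_{\sigma(x)}(y)$ with $L=2^k$ messages and $\delta_\mu(f,\tf)\le\epsilon$. Then $(\sigma,F,g)$ has a known joint law, and always $\delta_\mu(\tf,g)\le\epsilon+\delta$.

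\paragraph{The protocol.}
Let $D_x=D(\mu_{Y|x}\|\mu_Y)$, so that $\Ex[D_x]=I$. To create a \emph{record}, Alice uses Lemma~\ref{lem:hjmr} to select $y'\sim\mu_{Y|x}$ from a fresh public list of samples from $\mu_Y$. She writes down a $1$, the codeword of the position, and the label $\tf(x,y')$. Given $x$, the expected length of a record is at most $c_1(1+D_x)$ for an absolute constant $c_1\ge1$. Set
\[
\Lambda=\frac{4c_1(1+I)}{\theta},\qquad K=\frac{16k(1+I)}{\theta^2},\qquad t(x)=\Big\lfloor\frac{K}{1+D_x}\Big\rfloor.
\]
A record longer than $\Lambda$ is replaced by the single bit $0$, which stands for a dummy sample $\bot$. We extend $g$ and every $F_i$ by the value $0$ on $\bot$. Let $\tilde\mu$ be the joint law of $x$ and the resulting sample in $Y\cup\{\bot\}$.

Alice sends $t=t(x)$ followed by $t$ independent records. If their total length exceeds $2c_1K$, she reports an overflow instead. The cost is $O(K)$, as required. Bob applies the rule of Lemma~\ref{lem:predict}, taking $\lambda$ to be $\tilde\mu$ conditioned on $t(x)=t$.

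\paragraph{Analysis.}
Given $x$, the total length of the records has mean at most $c_1K$. Its variance is at most $\Lambda c_1K$, because the records are independent and have length at most $\Lambda$. By Chebyshev's inequality, an overflow has probability at most $\Lambda/(c_1K)\le\theta/4$.

We have $\tilde\mu(x,y)\le\mu(x,y)$ for all $y\in Y$, so $\delta_{\tilde\mu}(\tf,g)\le\epsilon+\delta$. If there were no overflows and Bob's input were drawn from $\tilde\mu_{Y|x}$, then Lemma~\ref{lem:predict} would bound his error by
\[
\epsilon+\delta+\Ex_x\sqrt{\frac{k}{2(t(x)+1)}}\ \le\ \epsilon+\delta+\sqrt{\frac{k(1+I)}{2K}}\ \le\ \epsilon+\delta+\frac\theta4.
\]
Such an input can be coupled with his actual input so that the two agree unless the former is $\bot$. By Markov's inequality, $\bot$ has probability at most $c_1(1+I)/\Lambda=\theta/4$. The total error is therefore at most $\epsilon+\delta+3\theta/4$. \qed

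\subsection{Proof of Proposition~\ref{prop:floor}}

Alice's input is a pair $(i,x)$, where $i$ equals $1$, $2$ or $3$ with probabilities $2\delta$, $2\epsilon$ and $1-2\delta-2\epsilon$. Bob's input is $y$. The strings $x,y\in\zo^n$ are uniform, and $i,x,y$ are independent. With inner products taken modulo $2$, define for each $u\in\zo^n$
\[
f((i,x),y)=\begin{cases}\langle x,y\rangle&\text{if }i=2,\\0&\text{otherwise,}\end{cases}
\qquad
g_u((i,x),y)=\begin{cases}\langle x,u\rangle&\text{if }i=1,\\f((i,x),y)&\text{otherwise.}\end{cases}
\]
Each inner product equals $1$ with probability at most $1/2$. Hence $\delta_\mu(f,g_u)\le\delta$, and each function has a one-bit one-way protocol with error $\epsilon$, which outputs $0$ when $i=2$. Let $\calf=\{(f,g_u):u\in\zo^n\}$.

Take a protocol of cost $c$ for $\calf$, fix its coins, and draw $u$ uniformly. Given $i=1$ and $y$, its task is the inner product of Alice's $x$ with Bob's $u$. Given $i=2$ and $u$, its task is the inner product of $x$ with $y$. The inner product function has discrepancy at most $2^{-n/2}$ under the uniform distribution~\cite{KN}, so in both cases the error is at least $(1-2^{c+1-n/2})/2$. The overall error is thus at least $\epsilon+\delta-2^{c-n/2}$. If it is at most $\epsilon+\delta-\theta$, then $c\ge n/2-\log(1/\theta)$. \qed

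\section{Lower Bound for Non-Product Distributions}\label{sec:lb}

This section proves Theorem~\ref{thm:lb}. Boolean functions here take values in $\pmo$, and $\odot$ denotes the coordinatewise product.

Let $m\ge1$, let $r$ be odd, and let $p\in(0,1/2)$. Split $d=mr$ coordinates into $m$ blocks of size $r$. Define $h\colon\pmo^d\to\pmo$ as the product of the majorities of the $m$ blocks.

\begin{itemize}
\item \textbf{Distribution.} Alice's input $x=(x^1,\dots,x^k)$ consists of $k$ independent uniform strings in $\pmo^d$. Bob's input is $y=(j,z)$, where $j\in[k]$ is uniform and $z$ is obtained from $x^j$ by flipping each coordinate independently with probability $p$. Call this distribution $\mu$.
\item \textbf{Functions.} For a tuple $A=(A_1,\dots,A_k)$ of functions $A_j\colon\pmo^d\to\pmo$, let
\[
f_A(x,(j,z))=A_j(x^j)\,A_j(z).
\]
\item \textbf{Family.} The family $\calf$ consists of the pairs $(f_A,f_B)$ for which there are $w^1,\dots,w^k\in\pmo^d$ such that
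\begin{equation}\label{eq:pad}
B_j(v)=A_j(v)\,h(w^j\odot v)\qquad\text{for all }j\in[k]\text{ and }v\in\pmo^d.
\end{equation}
\end{itemize}

We will prove the following two lemmas about this construction.

\begin{lemma}\label{lem:easy}
We have $I(\mu)\le d$ and $\calf\subseteq\owF^\mu_{k,0,2m\sqrt p}$.
\end{lemma}

\begin{lemma}\label{lem:hard}
Suppose that a protocol for $\calf$ has cost $c$ and error $1/2-\eta$. If the protocol is one-way, or if $k=1$, then
\[
2\eta\le\Big(\frac23\Big)^{m/2}+\frac6p\sqrt{\frac{2(c/k+2)}{r}}.
\]
\end{lemma}

To deduce Theorem~\ref{thm:lb}, take $m=\lceil4\log(1/\eta)\rceil\le5\log(1/\eta)$ and $p=(\delta/2m)^2$. If $n<m$, the claimed bound is negative for small $\gamma$. Otherwise let $r$ be the largest odd integer with $mr\le n$, so that $r\ge n/(3m)$. Lemma~\ref{lem:easy} gives $I(\mu)\le n$ and $\calf\subseteq\owF^\mu_{k,0,\delta}$. Since $(2/3)^{m/2}\le\eta$, Lemma~\ref{lem:hard} gives
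\[
\frac ck+2\ \ge\ \frac{\eta^2p^2r}{72}\ \ge\ \frac{\eta^2\delta^4\,n}{3456\,m^5},
\]
which is the theorem.

The idea behind Lemma~\ref{lem:hard} is that a successful protocol must compute $h(w^j\odot x^j)$, although neither player knows anything about $w^j$. The pad~\eqref{eq:pad} can be read in two ways. If we reveal $A$, then $w$ belongs to Bob, and the protocol can learn little about the correlation of $w^j$ with Alice's private noise. If we reveal $B$, then $w$ belongs to Alice, and the same holds for Bob's private noise. A suitable combination of these two correlations recovers $\langle w^j,x^j\rangle$ on any block, and these block sums account for almost all of $h$.

\subsection{Proof of Lemma~\ref{lem:easy}}

Since $j$ is independent of $x$, we have $I(\mu)=I(x;z\mid j)\le d$. Any $f_A$ is computed without error by sending the $k$ bits $A_j(x^j)$. For $(f_A,f_B)\in\calf$, the two functions disagree exactly when $h(w^j\odot x^j)\ne h(w^j\odot z)$. Peres~\cite{Peres} proved that flipping each bit of a uniform string independently with probability $p\le1/2$ changes its majority with probability at most $2\sqrt p$. A union bound over the $m$ blocks finishes the proof. \qed

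\subsection{Estimating an Inner Product}

For protocol transcripts, the next lemma is the infinitesimal form of the main inequality of~\cite{HLPS}. We give a short direct proof. Conditioning on a prefix of one input and a suffix of the other is familiar from direct-sum arguments, and conditional variance is used in a related way by Sawettamalya and Yu~\cite{SY}.

\begin{lemma}\label{lem:variance}
Let $a,b\in\pmo^N$ be independent and uniform. Let $M$ be a random variable with finite range such that $a$ and $b$ are independent given $M$. Then
\[
\Ex\Big[\big(\Ex[\langle a,b\rangle\mid M]\big)^2\Big]\le2\,I(M;a,b).
\]
\end{lemma}

\begin{proof}
First fix a value of $M$, and take all expectations conditioned on it. Let
\[
\hat a_i=a_i-\Ex[a_i\mid a_{<i}],\qquad\hat b_i=b_i-\Ex[b_i\mid b_{>i}].
\]
The $\hat a_i$ have mean zero and are pairwise orthogonal. By the independence of $a$ and $b$, the same is true of the products $\hat a_i\hat b_i$. Furthermore, $\Ex[a_j\hat a_i]=0$ for $j<i$ and $\Ex[b_j\hat b_i]=0$ for $j>i$. Hence
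\[
\Ex\big[\langle a,b\rangle\,\hat a_i\hat b_i\big]=\sum_j\Ex[a_j\hat a_i]\,\Ex[b_j\hat b_i]=\Ex[\hat a_i^2]\,\Ex[\hat b_i^2]=\Ex\big[(\hat a_i\hat b_i)^2\big].
\]
Put $s_i=\Ex[(\Ex[a_i\mid a_{<i}])^2]$ and $t_i=\Ex[(\Ex[b_i\mid b_{>i}])^2]$. Bessel's inequality gives
\[
\mathrm{Var}(\langle a,b\rangle\mid M)\ge\sum_i\Ex[\hat a_i^2]\,\Ex[\hat b_i^2]=\sum_i(1-s_i)(1-t_i)\ge N-\sum_i(s_i+t_i).
\]

Now average over $M$. Since $\Ex[\langle a,b\rangle^2]=N$, the left side of the lemma is at most $\sum_i\Ex[s_i+t_i]$. By Pinsker's inequality, a $\pm1$ variable with entropy $H$ has squared mean at most $2(1-H)$. Therefore
\[
\sum_i\Ex[s_i]\le2\sum_i\big(1-H(a_i\mid M,a_{<i})\big)=2I(M;a),
\]
and likewise $\sum_i\Ex[t_i]\le2I(M;b)$. Finally, $I(M;a)+I(M;b)\le I(M;a,b)$ by Fact~\ref{fact:info}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hard}}

Choose $A$ and $w=(w^1,\dots,w^k)$ uniformly and independently, and define $B$ by~\eqref{eq:pad}. Note that $B$ is also uniform and independent of $w$. Give $A$ to Alice and $B$ to Bob, and fix the public coins so that the average error is at most $1/2-\eta$. For every $j\in[k]$, draw a $p$-noisy copy $z^j$ of $x^j$, independently, and put $u^j=w^j\odot x^j$.

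Let $M$ be the transcript on Bob's input $(j,z^j)$, followed by the $k$ bits $A_1(x^1),\dots,A_k(x^k)$ from Alice. The variable $M$ does not depend on $j$, since either Bob never speaks or $k=1$. Also, $H(M)\le c+k$.

Let $\varphi_j$ be Bob's output on input $(j,z^j)$, multiplied by $B_j(z^j)A_j(x^j)$. Bob can compute $\varphi_j$ from his input and $M$. When his output is correct, $\varphi_j=B_j(x^j)A_j(x^j)=h(u^j)$. Thus
\begin{equation}\label{eq:advantage}
\frac1k\sum_{j=1}^k\Ex\big[\varphi_j\,h(u^j)\big]\ge2\eta.
\end{equation}
For $s\in[m]$ and $u\in\pmo^d$, let $W_s(u)=r^{-1/2}\sum_{i\in\text{block }s}u_i$. Norms below are taken with respect to a uniform $u$.

\begin{proposition}\label{prop:linear}
For every $s\in[m]$ and every $\psi\colon\pmo^d\to\mathbb R$ that does not depend on block $s$,
\[
\frac1k\sum_{j=1}^k\Big|\Ex\big[\varphi_j\,\psi(u^j)\,W_s(u^j)\big]\Big|\le\frac{\|\psi\|_2}{p}\sqrt{\frac{2(c/k+2)}{r}}.
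\]
\end{proposition}

\begin{proof}
Generate each pair $(x^j,z^j)$ as follows. Put every coordinate in a set $S^j$ independently with probability $2p$. On $S^j$, the bits of $x^j$ and $z^j$ are independent and uniform. Off $S^j$, they are equal and uniform. (A similar use of shared coordinates appears in the local lower bound of~\cite{HLPS}.) Let $T^j$ be the part of $S^j$ inside block $s$, and define
\[
U_j=\sum_{i\in T^j}w^j_ix^j_i,\qquad V_j=\sum_{i\in T^j}w^j_iz^j_i,\qquad\rho=1-2p.
\]
Given $A$, $w$, $x$ and $z^1,\dots,z^k$, a coordinate $i$ lies in $S^j$ with probability $2p/(1+\rho x^j_iz^j_i)$. Since $x^j_i+\rho z^j_i=x^j_i(1+\rho x^j_iz^j_i)$, the conditional expectation of $U_j+\rho V_j$ is exactly $2p\sqrt r\,W_s(u^j)$. The same variables determine $\varphi_j$ and $u^j$, so
\begin{equation}\label{eq:combine}
2p\sqrt r\ \Ex\big[\varphi_j\psi(u^j)W_s(u^j)\big]=\Ex\big[\varphi_j\psi(u^j)U_j\big]+\rho\,\Ex\big[\varphi_j\psi(u^j)V_j\big].
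\end{equation}
We treat the two terms on the right with two different conditionings.

\medskip\noindent\emph{The term $U_j$.} Let $R$ consist of $A$, all the $S^j$, all the $z^j$, and all the bits $w^j_i,x^j_i$ with $i\notin T^j$. Let $a^j$ be the restriction of $x^j$ to $T^j$, and let $b^j$ be the restriction of $w^j$ to $T^j$. Then $U_j=\langle a^j,b^j\rangle$.

\medskip\noindent\emph{The term $V_j$.} Let $R$ consist of $B$, all the $S^j$, all the $x^j$, and all the bits $w^j_i,z^j_i$ with $i\notin T^j$. Let $a^j$ be the restriction of $w^j$ to $T^j$, and let $b^j$ be the restriction of $z^j$ to $T^j$. Then $V_j=\langle a^j,b^j\rangle$.

\medskip
In both cases, the following hold once $R$ is fixed.
\begin{enumerate}
\item The strings $a^1,b^1,\dots,a^k,b^k$ are independent and uniform. In the second case, this uses that $B$ is independent of $w$, $x$, the $z^j$ and the $S^j$.
\item Alice's input $(A,x)$ is a function of $(a^1,\dots,a^k)$, and Bob's input $(B,j,z^j)$ is a function of $(b^1,\dots,b^k)$. Indeed, \eqref{eq:pad} determines $B$ from $(A,w)$ in the first case, and $A$ from $(B,w)$ in the second.
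\item The value $\psi(u^j)$ is fixed, because $T^j$ lies inside block $s$.
\end{enumerate}
By the second property, $(M,\varphi_j)$ is the transcript of a protocol between a player who holds the $a$'s and a player who holds the $b$'s. So $a^j$ and $b^j$ are independent given $(R,M,\varphi_j)$. Put $I_j=I(M;a^j,b^j\mid R)$. Applying Lemma~\ref{lem:variance} for each value of $R$, and using that $\varphi_j$ is a single bit, we obtain
\[
\Ex\Big[\big(\Ex[\langle a^j,b^j\rangle\mid R,M,\varphi_j]\big)^2\Big]\le2\,I(M,\varphi_j;a^j,b^j\mid R)\le2(I_j+1).
\]
By the third property and the Cauchy--Schwarz inequality,
\[
\big|\Ex[\varphi_j\psi(u^j)\langle a^j,b^j\rangle]\big|\le\|\psi\|_2\sqrt{2(I_j+1)}.
\]
By the first property and Fact~\ref{fact:info}, $\sum_jI_j\le H(M)\le c+k$. Hence, averaged over $j$, each term on the right of~\eqref{eq:combine} has absolute value at most $\|\psi\|_2\sqrt{2(c/k+2)}$. Dividing by $2p\sqrt r$ proves the proposition.
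\end{proof}

It remains to express $h$ through the block sums. Let $h_s=\mathrm{sign}(W_s)$, so that $h=\prod_sh_s$, and let $\kappa=\Ex|W_s|\le1$. Since $\Ex[W_s^2]=1$ and $\Ex[W_s^4]\le3$, H\"older's inequality gives $\kappa^2\ge1/3$. The remainder $e_s=h_s-\kappa W_s$ therefore satisfies $\|e_s\|_2^2=1-\kappa^2\le2/3$. Replacing the factors $h_s$ by $e_s$ one at a time, we get
\[
h=\prod_{s=1}^me_s+\sum_{s=1}^m\psi_sW_s,\qquad\text{where}\quad\psi_s=\kappa\prod_{s'<s}e_{s'}\prod_{s'>s}h_{s'}.
\]
The function $\psi_s$ does not depend on block $s$. As the blocks are independent,
\[
\Big\|\prod_se_s\Big\|_2\le\Big(\frac23\Big)^{m/2}\qquad\text{and}\qquad\sum_s\|\psi_s\|_2\le\sum_{s\ge1}\Big(\frac23\Big)^{(s-1)/2}<6.
\]
Substitute this decomposition into~\eqref{eq:advantage}. The first term contributes at most $(2/3)^{m/2}$, and Proposition~\ref{prop:linear} bounds each of the others. Lemma~\ref{lem:hard} follows. \qed

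\subsection{Proof of Corollary~\ref{cor:tight}}

The case $e<\epsilon+\delta$ follows from Proposition~\ref{prop:floor}. Suppose that $e>\epsilon+\delta$. The upper bound is Theorem~\ref{thm:one-way} with $\theta=e-\epsilon-\delta$. Theorem~\ref{thm:lb} with $\eta=1/2-e$ gives the lower bound once $n$ exceeds a constant that depends on $\delta$ and $e$.

For smaller $n$ we need only a bound of $\Omega(k)$. Take $f=g$ to be the index function $g(x,j)=x_j$, with $x\in\zo^k$ and $j\in[k]$ uniform and independent. By Fano's inequality, a one-way protocol with error $e$ must send at least $(1-H_2(e))k$ bits, where $H_2$ is the binary entropy function. \qed

\section{Conclusion and Future Directions}\label{sec:conc}

We have shown that contextual uncertainty costs at most a polynomial in $k$ and $I$ for arbitrary protocols, and that the worst-case one-way cost is $\Theta(k(1+I))$.

For two-way protocols, the exponent of $I$ is now known, but the exponent of $k$ is not. Theorem~\ref{thm:two-way} gives $O(k^2(k+I))$, and we know of no lower bound beyond $\Omega(k+I)$. In particular, we do not know whether $O(k)$ bits suffice under product distributions. Our $\Omega(kI)$ example does not help here, because in an interactive protocol Bob can simply announce $j$.

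The error $3\epsilon+\delta+\theta$ in Theorem~\ref{thm:two-way} is essentially optimal when $\epsilon=0$, by Proposition~\ref{prop:floor}. It would be interesting to reach $\epsilon+\delta+\theta$ for all $\epsilon$ at polynomial cost, and to find the right dependence on $\delta$ in Theorem~\ref{thm:lb}.

Finally, both of our protocols rely on public coins. Some shared randomness is necessary~\cite{GS}, and one may ask whether imperfectly shared randomness is enough for Theorem~\ref{thm:two-way}.

\end{document}
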